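\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Convex ancient solutions of the $\kappa^\alpha$ flow]
{A short classification of convex ancient solutions for flow by powers of the curvature in $\mathbb R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the existence and classification theorems of Bourni, Clutterbuck, Nguyen, Stancu, Wei and Wheeler for convex ancient solutions of the $\kappa^\alpha$ flow in $\R^2$. The main observation is that, for two compact solutions with the same extinction time, the largest horizontal displacement between points with the same normal does not increase. This also extends the classification of compact solutions from $\alpha\in(\frac23,1]$ to $\alpha\in(\frac12,1]$.
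\end{abstract}

\maketitle

\section{Introduction}

The \emph{$\kappa^\alpha$ flow} moves a smooth family of connected plane curves $\Gamma_t$, with curvature $\kappa$ and outward unit normal $\nu$, according to
\begin{equation}\label{flow}
\partial_t\gamma=-\kappa^\alpha\nu\,.
\end{equation}
We consider \emph{convex} solutions, that is, properly embedded ones in which each $\Gamma_t$ is the boundary of a closed convex region $\Omega_t$. Such a solution is \emph{compact} if these regions are bounded, and \emph{ancient} if it is defined on a time interval $(-\infty,T)$. Its \emph{parabolic rescalings} are the solutions $\lambda\Gamma_{t/\lambda^{1+\alpha}}$, $\lambda>0$. Throughout, $\alpha\in(\frac12,1]$.

For $\alpha=1$, the compact convex ancient solutions were classified by Daskalopoulos, Hamilton and \v Se\v sum \cite{DHS}, and all convex ones by Bourni, Langford and Tinaglia \cite{BLT}, building on work of Wang \cite{Wang}. Chen \cite{Chen} adapted Wang's estimates to $\alpha>\frac12$. He proved that a compact convex ancient solution is a shrinking circle or lies in a strip, and remarked that Wang's method also produces examples in strips. Bourni, Clutterbuck, Nguyen, Stancu, Wei and Wheeler \cite{BCNSWW} then proved the following two theorems, with part (i) of the second restricted to $\alpha>\frac23$.

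\begin{theorem}\label{existence}
Let $\alpha\in(\frac12,1]$. The $\kappa^\alpha$ flow has a compact convex ancient solution that is contained in a strip.
\end{theorem}

We call the solution constructed below the \emph{oval}.

\begin{theorem}\label{classification}
Let $\alpha\in(\frac12,1]$. Up to rigid motions, time translations and parabolic rescalings,
\begin{itemize}
\item[(i)] the compact convex ancient solutions of the $\kappa^\alpha$ flow are the shrinking circle and the oval;
\item[(ii)] the non-compact ones are the stationary line and the translator of Urbas \cite{Urbas}, on which $\kappa^\alpha=-\langle\nu,e_2\rangle$.
\end{itemize}
\end{theorem}

Our purpose is to give simpler proofs of both theorems. The uniqueness proof in \cite{BCNSWW} uses the method of \cite{BLT}. It shows that the tips converge to translators, obtains a symmetry by Alexandrov reflection, and then compares an arbitrary solution with the oval by a second reflection argument. The last step needs the position of the tips of the oval up to a bounded error, and this is where $\alpha>\frac23$ enters.

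We replace these steps by one application of the maximum principle. If $\gamma$ and $\tilde\gamma$ are compact solutions with the same extinction time, both parametrized by the turning angle $\theta$, then
\[
\max_\theta\,\langle\gamma(\theta,t)-\tilde\gamma(\theta,t),e_1\rangle
\quad\text{is non-increasing in $t$}
\]
(Proposition \ref{contraction}). For two ancient solutions that fill the same vertical strip this quantity tends to zero as $t\to-\infty$, and uniqueness follows. The position of the tips plays no role. We have not found this monotonicity, or the case $\alpha\in(\frac12,\frac23]$ of Theorem \ref{classification}(i), in the literature.

For Theorem \ref{existence} we keep the outline of \cite{BCNSWW}: we take a limit of long-lived solutions and control their width, height and area. But we start from smooth curves whose speed increases in time. The width estimate then follows by multiplying two pointwise inequalities. There is no need for flows out of corners, monotonicity of $\kappa$ in $\theta$, comparison circles or expansions of the translator.

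Finally, \cite{BCNSWW} relies on two substantial outside results: Chen's theorem, and the convergence of non-compact solutions to translators due to B.~Choi, K.~Choi and Daskalopoulos \cite{CCD}. We use neither. Besides standard parabolic theory (maximum principles, interior estimates and Sturm's theorem), we quote only the fact that closed convex curves shrink to round points.

Section \ref{sec:ancient} fixes notation and finds the limit of the speed as $t\to-\infty$. The oval is constructed in Section \ref{sec:construction}, and Theorem \ref{classification} is proved in Section \ref{sec:classification}.

\section{Basic properties of ancient solutions}\label{sec:ancient}

Write $u=\kappa^\alpha$ for the speed. If $\sigma$ is arc length, then \eqref{flow} gives $\kappa_t=u_{\sigma\sigma}+\kappa^2u$, so $\alpha^{-1}u^{1/\alpha-1}u_t\ge u_{\sigma\sigma}$. The coefficient of $u_t$ is continuous since $\alpha\le1$. By the strong maximum principle \cite{Nirenberg}, a zero of $u$ spreads along its whole timeslice. Thus each timeslice of a convex ancient solution is a line or has $\kappa>0$.

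When $\kappa>0$ we reparametrize by the turning angle $\theta$, so that $\nu=(\sin\theta,-\cos\theta)$, and we set
\[
h=\langle\gamma,\nu\rangle\,,\qquad
r=\kappa^{-1}=u^{-1/\alpha}=h_{\theta\theta}+h\,,\qquad
X=\langle\gamma,e_1\rangle\,.
\]
From $\gamma=h\nu+h_\theta\nu_\theta$ we get
\begin{equation}\label{X}
X=h\sin\theta+h_\theta\cos\theta\,,\quad
X_\theta=r\cos\theta\,,\quad
\Big(\frac{h}{\cos\theta}\Big)_\theta=\frac{X}{\cos^2\theta}\,.
\end{equation}
With $m=1+\frac1\alpha$, the evolution equations are
\begin{equation}\label{evol}
h_t=-u\,,\qquad r_t=-(u_{\theta\theta}+u)\,,\qquad
u_t=\alpha u^{m}(u_{\theta\theta}+u)\,.
\end{equation}
The stationary solution $u=\cos\theta$, $|\theta|<\frac\pi2$, of the last equation is the translator in Theorem \ref{classification}. By \eqref{X} its width is
\[
w=\int_{-\pi/2}^{\pi/2}(\cos\theta)^{1-\frac1\alpha}\,d\theta\,,
\]
which is finite because $\alpha>\frac12$.

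\subsection*{Compact solutions}
The following theorem is due to Andrews \cite{An98,An03}, and to Gage and Hamilton \cite{GH} for $\alpha=1$. Its second sentence is used only in Theorem \ref{circle}.

\begin{theorem}\label{andrews}
A smooth closed convex curve with $\kappa>0$ has a unique smooth evolution by \eqref{flow}, which keeps $\kappa>0$ and contracts to a point in finite time. If it contracts to the origin at time $0$, then $\Gamma_t/R(t)$ tends to the unit circle as $t\to0$, where $R(t)=((1+\alpha)|t|)^{1/(1+\alpha)}$.
\end{theorem}

\emph{We normalize all compact solutions to become extinct at time $0$.}

Compact convex ancient solutions satisfy the Harnack inequality \cite{Chow,An94}
\begin{equation}\label{harnack}
u_t\ge0\,,\quad\text{or equivalently}\quad u_{\theta\theta}+u\ge0\,.
\end{equation}
We recall the proof by scaling, in the manner of B\'enilan and Crandall \cite{BC}, because we will reuse it. For $\lambda>1$ and any time $s$, the function
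\begin{equation}\label{scaled}
\tilde u(\theta,t)=\lambda u\big(\theta,s+\lambda^m(t-s)\big)
\end{equation}
solves the same equation as $u$ and exceeds it at $t=s$. So $\tilde u\ge u$ for $t\ge s$. Differentiating at $\lambda=1$ gives $u+m(t-s)u_t\ge0$, and we let $s\to-\infty$.

Since $u$ is periodic, \eqref{harnack} implies
\begin{equation}\label{lip}
|u_\theta|\le2\pi\max_\theta u\,.
\end{equation}
Hence $u$ decreases uniformly to a continuous function $u_\infty(\theta)\ge0$ as $t\to-\infty$. For $\alpha=1$ this limit was identified in \cite{DHS}.

\begin{proposition}\label{limit}
For a compact convex ancient solution, either $u_\infty\equiv0$ or, after a rotation and a parabolic rescaling, $u_\infty=|\cos\theta|$.
\end{proposition}

\begin{proof}
By \eqref{evol}, locally uniformly on $\{u_\infty>0\}$,
\[
(\partial_\theta^2+1)\int_{t-1}^tu\,d\tau=r(\cdot,t-1)-r(\cdot,t)\to0
\quad\text{as }t\to-\infty\,.
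\]
So $u_\infty''+u_\infty=0$ on this set, and each of its components is an interval of length $\pi$. If $u_\infty\not\equiv0$, we may therefore rotate and rescale so that $u_\infty=\cos\theta$ for $|\theta|\le\frac\pi2$, and $u_\infty=c|\cos\theta|$ with $c\ge0$ on the other half circle. The integrals of $r|\cos\theta|$ over these half circles agree, as both equal the width of $\Gamma_t$. By monotone convergence they tend to $w$ and $c^{-1/\alpha}w\in(0,\infty]$. Thus $c=1$.
\end{proof}

\section{Constructing the oval}\label{sec:construction}

For $\eps>0$, consider the curve on which
\[
u=(\cos^2\theta+\eps)^{1/2}\,.
\]
(For $\alpha=1$ it is a timeslice of the Angenent oval.) As $u$ is even and $\pi$-periodic, the curve is closed, and we can place it symmetrically about both axes. It generates a solution $\{\Gamma^\eps_t\}_{t\in[T_\eps,0)}$ with the same symmetries, which contracts to the origin. Its half-width and half-height are
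\[
b(t)=h(\tfrac\pi2,t)=\int_0^{\pi/2}r\cos\theta\,d\theta\,,\qquad
\ell(t)=h(0,t)=\int_0^{\pi/2}r\sin\theta\,d\theta\,.
\]
In this section $C$ denotes constants that depend only on $\alpha$.

\begin{proposition}\label{estimates}
For $t\in[T_\eps,0)$, the solution $\Gamma^\eps_t$ satisfies
\begin{itemize}
\item[(i)] $u_t\ge0$ and $u\ge|\cos\theta|$\,,
\item[(ii)] $b(T_\eps)-C|t|^{1-2\alpha}\le b(t)\le\frac w2$\,,
\item[(iii)] $b(t)\ell(t)\le w|t|$\,.
\end{itemize}
\end{proposition}

\begin{proof}
Initially $u_{\theta\theta}+u=\eps(1+\eps)u^{-3}$, so $u_t>0$. This persists, because $u_t$ solves the linearization of the equation for $u$. This proves (i), and (i) gives $b\le\frac w2$ and $\ell\ge|t|$.

Next, $u_{\theta\theta}+u\ge0$ and $u_\theta(\frac\pi2,t)=0$ imply $u\ge u(\frac\pi2,t)\sin\theta$ on $[0,\frac\pi2]$. Multiplying this by $u\ge\cos\theta$, we obtain
\[
|t|\le\ell(t)\le\int_0^{\pi/2}u^{-\frac1\alpha}\,d\theta
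\le u(\tfrac\pi2,t)^{-\frac1{2\alpha}}\int_0^{\pi/2}(\sin\theta\cos\theta)^{-\frac1{2\alpha}}\,d\theta\,.
\]
The last integral is finite since $2\alpha>1$. Hence $-b'=u(\frac\pi2,t)\le C|t|^{-2\alpha}$, and integration gives (ii).

By (i), the enclosed area $A$ satisfies $-A'=\int_0^{2\pi}u^{1-1/\alpha}d\theta\le2w$, so $A\le2w|t|$. By convexity $A\ge2b\ell$, and (iii) follows.
\end{proof}

Theorem \ref{existence} is contained in the next statement.

\begin{theorem}\label{oval}
There is a compact convex ancient solution, symmetric about both axes, with $|X|\le\frac w2$ and $u\ge|\cos\theta|$.
\end{theorem}

\begin{proof}
As $\eps\to0$, monotone convergence gives $b(T_\eps)\to\frac w2$ and, since $\alpha\le1$, $\ell(T_\eps)\to\infty$. Thus $T_\eps\to-\infty$ by (iii). By (ii) and (iii) there is $t_0\le-1$ such that, for all small $\eps$, we have $b\ge\frac w4$ and $\ell\le4|t|$ on $[T_\eps,t_0]$.

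On this interval (i) gives $|t|u\le h\le b+\ell\le C|t|$. So $u\le C$, and $|u_\theta|\le C$ by \eqref{lip}. Estimating the length of $\Gamma_t^\eps$ from both sides, we find
\[
\int_0^{2\pi}\big(\min u(\cdot,t)+C\theta\big)^{-\frac1\alpha}d\theta
\le\int_0^{2\pi}r\,d\theta\le4(b+\ell)\le C|t|\,.
\]
As $\theta^{-1/\alpha}$ is not integrable at $0$, this bounds $u$ away from zero on compact time intervals, independently of $\eps$.

The equation for $u$ is therefore uniformly parabolic on such intervals. By the Krylov--Safonov and Schauder estimates, a sequence of the solutions $\Gamma_t^\eps$ converges smoothly to a solution on $(-\infty,t_0)$ with the stated properties. We continue it by Theorem \ref{andrews} and shift its extinction time to $0$. The properties persist by uniqueness, the inward motion and \eqref{harnack}.
\end{proof}

\section{Classifying convex ancient solutions}\label{sec:classification}

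\subsection*{Non-compact solutions}
The next lemma shows that a non-compact solution can satisfy \eqref{harnack} only with equality. It also allows us to prove \eqref{harnack} without assuming a curvature bound.

\begin{lemma}\label{ode}
Let $W\ge0$ be continuous on $(-\theta_0,\theta_0)$, where $\theta_0\le\frac\pi2$. If $W''+W\ge0$ in the sense of distributions and $\liminf W=0$ at both endpoints, then $W$ is a multiple of $\cos\theta$.
\end{lemma}

\begin{proof}
The differential inequality says that $W/\cos\theta$ is a convex function of $\tan\theta$. If this function is not constant, it has a supporting line of slope $k\ne0$ at some point $\tan\theta_1$. Then $W\ge k\sin(\theta-\theta_1)/\cos\theta_1$, and the right side has a positive limit at one of the endpoints.
\end{proof}

\begin{theorem}\label{noncompact}
A non-compact convex ancient solution is a stationary line or, after a rotation, a translator with $u=c\cos\theta$, $|\theta|<\frac\pi2$, $c>0$.
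\end{theorem}

\begin{proof}
The regions $\Omega_t$ decrease in time. Fix a disc $B\subset\Omega_t$. If $s<t$ and $\Omega_s$ contains a ray with direction $e$, then it contains $B+\mu e$ for all $\mu\ge0$. By comparison with shrinking circles, a ray with direction $e$ survives for a further time that depends only on $B$. So the set of such directions is independent of time. Hence either all timeslices are lines, and the solution is stationary, or $\kappa>0$ and, after a rotation, $\theta$ ranges over a fixed interval $(-\theta_0,\theta_0)$ with $\theta_0\le\frac\pi2$. Assume the latter.

We claim that the ends do not move, in the sense that
\begin{equation}\label{ends}
\liminf_{\theta\to\pm\theta_0}\int_s^tu(\theta,\tau)\,d\tau=0\quad\text{for all }s<t\,.
\end{equation}
In suitable Euclidean coordinates a given end of $\Gamma_\tau$, $\tau\in[s,t]$, is a convex graph $y=f(x,\tau)$, $x\ge x_0$, with $f_x\nearrow0$ as $x\to\infty$. Here $f_\tau=(1+f_x^2)^{(1-3\alpha)/2}f_{xx}^\alpha\le f_{xx}^\alpha$. By Jensen's inequality and dominated convergence,
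\[
\int_x^{x+1}\big(f(\xi,t)-f(\xi,s)\big)\,d\xi\le\int_s^t|f_x(x,\tau)|^\alpha\,d\tau\to0
\quad\text{as }x\to\infty\,.
\]
So there are points $\gamma(\theta_j,s)$ diverging along this end whose distance to $\Omega_t$ tends to zero. That distance is at least $h(\theta_j,s)-h(\theta_j,t)$, which proves \eqref{ends}.

Now fix $s<t$, define $\tilde u$ by \eqref{scaled} with $\lambda>1$ close to $1$, and let $\tilde r=\tilde u^{-1/\alpha}$. We compare $u$ with $\tilde u$ by a device from the theory of fast diffusion \cite{HP}. The functions $\tilde r-r$ and $u-\tilde u$ have the same sign, are negative at time $s$, and satisfy $\partial_\tau(\tilde r-r)=(\partial_\theta^2+1)(u-\tilde u)$. By Kato's inequality $(g_+)''\ge1_{\{g>0\}}g''$, the function $W=\int_s^t(u-\tilde u)_+\,d\tau$ satisfies
\[
W''+W\ge(\tilde r-r)_+(\cdot,t)\ge0\,.
\]
By \eqref{ends} and Lemma \ref{ode}, the left side vanishes. So $\tilde u\ge u$ at time $t$, and \eqref{harnack} follows as in Section \ref{sec:ancient}.

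Both ends have infinite length, so $\liminf u(\cdot,t)=0$ at $\pm\theta_0$. Lemma \ref{ode} now gives $u=c(t)\cos\theta$, which forces $\theta_0=\frac\pi2$. By \eqref{evol}, $c$ is constant and $h_t=\langle ce_2,\nu\rangle$.
\end{proof}

\subsection*{Compact solutions in a strip}
Let $\Gamma_t$ and $\tilde\Gamma_t$ be compact solutions with $\kappa>0$, both extinct at time $0$, possibly at different points. By the mean value theorem, $d=h-\tilde h$ solves a linear equation
\begin{equation}\label{linear}
d_t=a(\theta,t)(d_{\theta\theta}+d)\,,\qquad a\text{ smooth and positive.}
\end{equation}
We need the following standard fact, which is also used in \cite{BLT,BCNSWW}.

\begin{lemma}\label{nested}
If $d(\cdot,s)$ does not change sign, then $d(\cdot,s)\equiv0$.
\end{lemma}

\begin{proof}
Suppose that $d(\cdot,s)\ge0$ is not identically zero. By the strong maximum principle $d>0$ at a later time $s'$, so $\tilde\Omega_{s'}\subset\Omega_{s'+\tau}$ for some $\tau>0$. Then $\tilde\Omega_t\subset\Omega_{t+\tau}$ for $s'\le t<-\tau$. This is impossible, since $\Omega_{t+\tau}$ shrinks to a point as $t\to-\tau$ and $\tilde\Omega_t$ does not.
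\end{proof}

\begin{proposition}\label{contraction}
The function $t\mapsto\max_\theta(X-\tilde X)$ is non-increasing.
\end{proposition}

\begin{proof}
Let $D=X-\tilde X$. Its maximum is locally Lipschitz in $t$, so it suffices to show that $D_t\le0$ at any maximum point $\theta_*$ of $D(\cdot,t)$.

Suppose that $\cos\theta_*\ne0$. Since $D_\theta=(r-\tilde r)\cos\theta$, we have $r=\tilde r$ at $\theta_*$. At this point \eqref{X} and \eqref{evol} give
\[
D_t=-(u-\tilde u)\sin\theta-(u-\tilde u)_\theta\cos\theta
=\alpha r^{-1-\alpha}D_{\theta\theta}\le0\,.
\]

Suppose that $\cos\theta_*=0$. Translating one of the solutions changes $D$ by a constant, so we may assume $\gamma(\theta_*,t)=\tilde\gamma(\theta_*,t)$. Then $D(\cdot,t)\le0$, and $d=d_\theta=0$ at $\theta_*$. Hence $d/\cos\theta$ extends continuously by $0$ at $\theta_*$, and by \eqref{X} it is non-increasing on $(\theta_*-\pi,\theta_*+\pi)$. It is thus non-negative on the left half of this interval and non-positive on the right half. As $\cos\theta$ also has opposite signs on the two halves, $d(\cdot,t)$ does not change sign. By Lemma \ref{nested} the curves coincide at time $t$, and so $D_t=0$.
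\end{proof}

\begin{theorem}\label{unique}
Two compact convex ancient solutions with $u_\infty=\tilde u_\infty=|\cos\theta|$ differ by a translation.
\end{theorem}

\begin{proof}
As $t\to-\infty$, both $r|\cos\theta|$ and $\tilde r|\cos\theta|$ increase to the integrable function $|\cos\theta|^{1-1/\alpha}$. Therefore
\[
0\le\max_\theta(X-\tilde X)+\max_\theta(\tilde X-X)
\le\int_0^{2\pi}|r-\tilde r||\cos\theta|\,d\theta\to0\,.
\]
The sum of the maxima is non-increasing by Proposition \ref{contraction}, so it vanishes for all $t$. Thus $X_\theta=\tilde X_\theta$, that is, $r=\tilde r$. This means that $d_{\theta\theta}+d=0$ and $d_t=0$, so $d=\langle z,\nu\rangle$ for a fixed $z\in\R^2$.
\end{proof}

\subsection*{The shrinking circle}
It remains to treat the case $u_\infty\equiv0$. Then $r\to\infty$ uniformly as $t\to-\infty$, so the solution lies in no strip, and one could finish by quoting \cite{Chen}, as is done in \cite{BCNSWW}. We give a direct proof instead, by comparing with ovals of all sizes. (The Angenent oval serves as a model for a different comparison in \cite{AB}.) We use Sturm's theorem \cite{Angenent}: the number of zeros on $S^1$ of a non-trivial solution of \eqref{linear} is non-increasing in time.

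\begin{theorem}\label{circle}
A compact convex ancient solution with $u_\infty\equiv0$ is a shrinking circle.
\end{theorem}

\begin{proof}
\emph{Step 1: $\max|\gamma|=o(|t|)$ and $\min h\to\infty$ as $t\to-\infty$.}
Both assertions are invariant under rigid motions, so let the extinction point be the origin. The first holds because $h_t\to0$ uniformly. For the second, apply Proposition \ref{contraction} to $\Gamma_t$ and $-\Gamma_t$. It shows that $\max_\theta\big(X(\theta,t)+X(\theta+\pi,t)\big)$ is at least its limit as $t\to0$, which is $0$. Now $X\le h(\frac\pi2,t)$ everywhere, and $X\le h(\frac\pi2,t)-\min r$ on $[-\pi,0]$ by \eqref{X}. So $2h(\frac\pi2,t)\ge\min r$. The same holds in every direction, and $\min r\to\infty$.

\smallskip
Let $\tilde\Gamma_t$ be any parabolic rescaling of the oval. By Theorem \ref{oval}, $\tilde X$ is bounded and $\tilde h\ge c|t||\cos\theta|$ for some $c>0$.

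\smallskip
\emph{Step 2: after any rigid motion of $\Gamma_t$, the function $d=h-\tilde h$ has at most four zeros at each time.}
By Sturm's theorem it is enough to consider $t\to-\infty$. At a zero of $d$ we have $|\cos\theta|\le h/(c|t|)$. Since $h,|h_\theta|\le|\gamma|=o(|t|)$, it follows that $\cos\theta=o(1)$ and $h_\theta\cos\theta=o(h)$. Also $\tilde X=o(h)$, by Step 1. Hence, at a zero,
\[
d_\theta\cos\theta=X-\tilde X=h\,(\sin\theta+o(1))\,,\qquad|\sin\theta|=1-o(1)\,.
\]
So every zero lies in an open quadrant, and there $d_\theta$ is non-zero with the sign of $\sin\theta\cos\theta$. Each quadrant therefore contains at most one zero.

\smallskip
\emph{Step 3: $\diam\Gamma_t<2\tilde h(0,t)$ for all $t<0$.}
This holds for very negative $t$ by Step 1. Suppose that equality holds at some time, and fix that time. Move the solution rigidly so that a diameter of $\Gamma_t$ joins the tips $(0,\pm\tilde h(0,t))$ of $\tilde\Gamma_t$. Then $d$ and $d_\theta$ vanish at $0$ and $\pi$, so $g=d/\sin\theta$ is continuous on $S^1$ and vanishes at these points.

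For any $\delta\in\R$, a horizontal translation replaces $d$ by $d-\delta\sin\theta$. So by Step 2, $g=\delta$ at no more than two points other than $0$ and $\pi$. In particular $g$ does not vanish identically on $(0,\pi)$ or on $(-\pi,0)$. Nor can it take the same sign on both intervals, for it would then take some small value four times. Thus $g\ge0$ on one interval and $g\le0$ on the other. This means that $d\not\equiv0$ does not change sign, contrary to Lemma \ref{nested}.

\smallskip
\emph{Step 4.} Let the scale of $\tilde\Gamma_t$ tend to infinity. Then $\tilde h(0,t)\to R(t)$ by Theorem \ref{andrews}, so $\diam\Gamma_t\le2R(t)$. The common mean value $\rho(t)$ of $h$ and $r$ over $S^1$ therefore satisfies $\rho\le R$. On the other hand, Jensen's inequality gives
\[
-\rho'=\frac1{2\pi}\int_0^{2\pi}r^{-\alpha}\,d\theta\ge\rho^{-\alpha}\,,
\]
and integrating up to time $0$ gives $\rho\ge R$. So equality holds in Jensen's inequality, and $r$ is independent of $\theta$.
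\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Part (ii) is Theorem \ref{noncompact}. A compact solution with $u_\infty\equiv0$ is a shrinking circle by Theorem \ref{circle}. By Proposition \ref{limit} and Theorem \ref{unique}, all compact solutions with $u_\infty\not\equiv0$ agree up to the stated transformations, and by Theorem \ref{oval} the oval is one of them.
\end{proof}

\end{document}
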